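\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\C{\mathbb C}
\newcommand\m{\mathfrak m}
\newcommand\dd{\mathrm d}
\newcommand\cZ{\mathcal Z}

\begin{document}

\title{Almost closed 1-forms and integrating factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pandharipande and Thomas that the
zero scheme of an almost closed 1-form need not be a critical locus, even
locally. The proof applies to their general 1-forms of order $d$, lowers
their bound $d\ge18$ to $d\ge13$, and provides an explicit polynomial
example.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\baselineskip=15pt

\section{Introduction}

Let $\sigma$ be a 1-form on a nonsingular variety. If the coefficients of
$\dd\sigma$ lie in the ideal generated by the coefficients of $\sigma$, the
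form is called \emph{almost closed}. Zero schemes of such forms are the local
models for schemes with a symmetric obstruction theory \cite{B,BF}. The
obvious examples are the forms with an \emph{integrating factor}, that is, an
invertible function $W$ for which
$$W\sigma=\dd\Phi .$$
The zero scheme is then the critical locus of $\Phi$. Behrend and Fantechi
asked whether every almost closed 1-form has, locally, a \emph{potential}: a
function whose critical scheme is the zero scheme of the form.

Pandharipande and Thomas \cite{PT} showed that the answer is no. They fix
series $C,D\in\C[\![x,y]\!]$ and study formal 1-forms
$\sigma=A\,\dd x+B\,\dd y$ satisfying
\begin{equation}\label{ac}
A_y-B_x=CA+DB .
\end{equation}
Their main result \cite[Theorem 3]{PT} says that if $C_x+D_y$ is nonzero at
the origin, then the general solution of order $d\ge18$ has no formal
potential. They deduce that there is an algebraic almost closed 1-form near
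$0\in\C^2$ whose zero scheme is a nonreduced point which is not a critical
locus in any dimension. The proof writes $(\Phi_x,\Phi_y)$ as a $2\times2$
matrix applied to $(A,B)$, and then solves linear systems for the Taylor
coefficients of the matrix in four successive degrees.

We will prove the same theorem for all $d\ge13$ without solving for any
coefficients. The identity $\Phi_{xy}=\Phi_{yx}$ is a linear relation among
the five series
$$A_x,\quad A_y,\quad B_y,\quad A,\quad B .$$
A look at leading terms shows that the coefficients of \emph{every} such
relation vanish to high order. As a result, the matrix is a scalar $W$ up to
second order. So $W$ is an approximate integrating factor, and $C_x+D_y$ has
to vanish at the origin. The argument is given in Section \ref{Sobs}. It uses
one genericity condition, which is verified in Section \ref{Sind}. In Section
\ref{Spoly} we write down a polynomial example, almost closed on all of
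$\C^2$, so no passage from formal to algebraic solutions is needed.
\medskip

Equation \eqref{ac}, the obstruction $C_x+D_y$, and the use of the matrix are
taken from \cite{PT}. So is the idea of comparing Euler's identity in two
consecutive degrees. The simplification comes from making the comparison just
once, on the series $A$ and $B$, before any potential appears. Lemma
\ref{ind} reduces to a case of Jordan's classical lemma on binary forms
\cite[Appendix III]{GY}, \cite[Section 1.3]{IK}. Section \ref{Shigh} is the
usual splitting argument, as in \cite[Proposition 4]{PT}. We include proofs
of both.

\section{Formal almost closed 1-forms}\label{Sformal}

Let $\m=(x,y)\subset\C[\![x,y]\!]$, and let $S_k$ be the space of homogeneous
polynomials of degree $k$. Following \cite{PT}, we write $A_k\in S_k$ for the
degree $k$ part of a series $A$, and $A_x,A_y$ for its partial derivatives.

Fix $C,D\in\C[\![x,y]\!]$ and $d\ge2$. By a \emph{solution} we mean a 1-form
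$\sigma=A\,\dd x+B\,\dd y$ satisfying \eqref{ac} with $A,B\in\m^d$. The
degree $k-1$ part of \eqref{ac} prescribes $A_{k,y}-B_{k,x}$ in terms of the
parts of $A$ and $B$ of degree less than $k$. It can always be solved by
integration, so solutions are built degree by degree with no obstruction.

Consider the unit $u=e^{D_0x-C_0y}$. The form $\sigma$ satisfies \eqref{ac}
if and only if
\begin{equation}\label{gauge}
(uA)_y-(uB)_x=(C-C_0)\,uA+(D-D_0)\,uB .
\end{equation}
The right side lies in $\m^{d+1}$. In degrees $d-1$ and $d$, therefore,
\eqref{gauge} says exactly that the first two homogeneous parts of $u\sigma$
are closed. Hence
\begin{equation}\label{PQ}
u\sigma\equiv\dd P+\dd Q\pmod{\m^{d+2}}
\end{equation}
for a unique pair $(P,Q)\in S_{d+1}\oplus S_{d+2}$, which we call the
\emph{leading pair} of $\sigma$. Every pair occurs, and \eqref{PQ} identifies
the vector space of possible initial terms $(A_d,B_d,A_{d+1},B_{d+1})$ with
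$S_{d+1}\oplus S_{d+2}$.

We say that a property holds for the \emph{general} solution if it holds
whenever $(P,Q)$ lies in some nonempty Zariski open set, whatever the higher
terms may be. Such a property holds in particular for the solutions of
\cite{PT}, where a general choice is made in each degree in turn.

\section{Independence}\label{Sind}

Call a pair $(P,Q)\in S_{d+1}\oplus S_{d+2}$ \emph{independent} if the
equation
\begin{equation}\label{rel}
f_1P_{xx}+f_2P_{xy}+f_3P_{yy}+f_4Q_x+f_5Q_y=0
\end{equation}
has no nonzero solution with $f_1,f_2,f_3\in S_3$ and $f_4,f_5\in S_1$. The
five derivatives then satisfy no nontrivial homogeneous relation of degree
$\le d+2$, since we can multiply a relation by a power of $x$.

\begin{lemma}\label{ind}
Let $d\ge13$, and let $\ell_1,\ldots,\ell_5$ be pairwise nonproportional
linear forms. Then the pair
$$P=\ell_1^{d+1}+\ell_2^{d+1}+\ell_3^{d+1},\qquad
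Q=\ell_4^{d+2}+\ell_5^{d+2}$$
is independent. The independent pairs form a nonempty Zariski open set.
\end{lemma}

\begin{proof}
Write $\ell_i=\alpha_ix+\beta_iy$. The vectors
$(\alpha_i^2,\alpha_i\beta_i,\beta_i^2)$ for $i=1,2,3$ form a basis of $\C^3$
by Vandermonde's determinant, and the vectors $(\alpha_i,\beta_i)$ for
$i=4,5$ form a basis of $\C^2$. So an invertible linear change of the
unknowns turns \eqref{rel} into
$$\sum_{i=1}^5 g_i\,\ell_i^{\,d+2-e_i}=0,\qquad g_i\in S_{e_i},\qquad
(e_1,\ldots,e_5)=(3,3,3,1,1).$$
The derivation $\partial_j=\beta_j\partial_x-\alpha_j\partial_y$ kills
$\ell_j$, so $\partial_j^{\,e_j+1}$ kills the $j$th summand. For $i\ne j$,
the constant $\partial_j\ell_i$ is nonzero, so $\partial_j$ lowers any
positive order of vanishing along the line $\ell_i=0$ by exactly one.

Suppose $g_i\neq0$. The operator $\prod_{j\ne i}\partial_j^{\,e_j+1}$ kills
the other four summands. Its order is $15-e_i\le d+2-e_i$, so it does not
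kill the $i$th summand, a contradiction. The last claim follows since
injectivity of a linear map is a Zariski open condition.
\end{proof}

\section{A polynomial almost closed 1-form}\label{Spoly}

Define a polynomial 1-form $\omega=A\,\dd x+B\,\dd y$ on $\C^2$ by
\begin{gather*}
F=x^{14}+y^{14}+(x+y)^{14}+(x-y)^{15}+(x+2y)^{15},\\
\omega=\dd F-\Big(\int_0^x t\,F_x(t,y)\,\dd t\Big)\,\dd y .
\end{gather*}

\begin{lemma}\label{example}
The form $\omega$ is almost closed on $\C^2$. It is a solution of \eqref{ac}
for $C=x$, $D=0$ and $d=13$, with independent leading pair. The origin is an
isolated zero of $\omega$.
\end{lemma}

\begin{proof}
Differentiating gives $A_y-B_x=xF_x=xA$. The integral lies in $\m^{15}$, so
the leading pair is $(F_{14},F_{15})$, which is independent by Lemma
\ref{ind}.

If the origin were not isolated, $A$ and $B$ would have a common factor
vanishing there. Their leading forms $F_{14,x}$ and $F_{14,y}$ would then
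have a common zero $(x,y)\ne(0,0)$, at which
$$x^{13}=y^{13}=-(x+y)^{13}.$$
The ratio $\zeta=y/x$ would satisfy $|\zeta|=|1+\zeta|=1$, and so would be a
primitive cube root of unity. This contradicts $\zeta^{13}=1$.
\end{proof}

On a Zariski open neighbourhood of the origin, the zero scheme of $\omega$ is
thus a single nonreduced point. We denote it by $\cZ$.

\section{The obstruction to a potential}\label{Sobs}

We now allow arbitrary $C,D\in\C[\![x,y]\!]$ again.

\begin{thm}\label{main}
Suppose $C_{1,x}+D_{1,y}\ne0$. If a solution $\sigma=A\,\dd x+B\,\dd y$ of
\eqref{ac} has independent leading pair, then no $\Phi\in\C[\![x,y]\!]$ gives
an equality of ideals
$$(\Phi_x,\Phi_y)=(A,B).$$
In particular, for every $d\ge13$ the general solution has no potential.
\end{thm}

The second statement follows from the first by Lemma \ref{ind}. To prove the
first, replace $\sigma$ by $u\sigma$. The ideal $(A,B)$ is unchanged, and by
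\eqref{gauge} so are $C_1$ and $D_1$. We now have
\begin{equation}\label{AB}
A\equiv P_x+Q_x,\qquad B\equiv P_y+Q_y\pmod{\m^{d+2}}.
\end{equation}
\medskip

\noindent\textbf{Relations.}
We claim that for any relation
\begin{equation}\label{syz}
aA_x+bA_y+cB_y+pA+qB=0
\end{equation}
with coefficients in $\C[\![x,y]\!]$, we have
\begin{equation}\label{orders}
a,b,c\in\m^3\qquad\text{and}\qquad p,q\in\m^2 .
\end{equation}
To see this, trade $A$ and $B$ for the series
$$U=A-\frac{xA_x+yA_y}{d},\qquad V=B-\frac{xA_y+yB_y}{d}.$$
Then \eqref{syz} reads
\begin{equation}\label{syz2}
\Big(a+\frac{xp}{d}\Big)A_x+\Big(b+\frac{yp+xq}{d}\Big)A_y
+\Big(c+\frac{yq}{d}\Big)B_y+pU+qV=0 .
\end{equation}
By \eqref{AB} and Euler's identity, the terms involving $P$ cancel in $U$ and
$V$, and the leading forms of $A_x,A_y,B_y,U,V$ are
$$P_{xx},\quad P_{xy},\quad P_{yy},\quad -Q_x/d,\quad -Q_y/d .$$
Each of the five summands of \eqref{syz2} must lie in $\m^{d+3}$. Otherwise,
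the summands of least order would give a nontrivial relation of degree
$\le d+2$ among these forms, contrary to independence. Since $U,V$ have order
$d+1$, we get $p,q\in\m^2$. Since $A_x,A_y,B_y$ have order $d-1$, the three
brackets lie in $\m^4$, and so $a,b,c\in\m^3$. This proves \eqref{orders}.
\medskip

\noindent\textbf{The integrating factor.}
Suppose $\Phi$ is a potential, and write
$$\Phi_x=XA+YB,\qquad \Phi_y=ZA+WB$$
with $X,Y,Z,W\in\C[\![x,y]\!]$. Expand $\Phi_{xy}-\Phi_{yx}=0$ and eliminate
$B_x$ using \eqref{ac}:
\begin{multline*}
-ZA_x+(X-W)A_y+YB_y\\
+(X_y-Z_x+CW)A+(Y_y-W_x+DW)B=0 .
\end{multline*}
This is a relation of the form \eqref{syz}. By \eqref{orders}, the series
$Z$, $X-W$ and $Y$ lie in $\m^3$. Their derivatives lie in $\m^2$, so the
conditions $p,q\in\m^2$ become
\begin{equation}\label{factor}
W_y\equiv-CW,\qquad W_x\equiv DW\pmod{\m^2}.
\end{equation}

If $W$ were in $\m$, then $X,Y,Z$ would be too, and we would have
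$A\in(\Phi_x,\Phi_y)\subset\m^{d+1}$. But $A_d=P_x\ne0$. So $W$ is a unit,
and \eqref{factor} gives
$$C_x+D_y\equiv-\Big(\frac{W_y}{W}\Big)_x+\Big(\frac{W_x}{W}\Big)_y=0
\pmod{\m}.$$
This contradicts $C_{1,x}+D_{1,y}\ne0$, and proves Theorem \ref{main}. \qed

\section{Potentials in more variables}\label{Shigh}

It remains to rule out potentials on other ambient spaces.

\begin{prop}\label{high}
Let $\sigma$ satisfy the hypotheses of Theorem \ref{main}. The $\C$-algebra
$R=\C[\![x,y]\!]/(A,B)$ is not isomorphic to
$$\C[\![z_1,\ldots,z_n]\!]/(\Phi_{z_1},\ldots,\Phi_{z_n})$$
for any $n$ and any formal series $\Phi$.
\end{prop}

\begin{proof}
Suppose it is. Then $\Phi$ has no linear term, and the kernel of its Hessian
at the origin is the Zariski tangent space of $R$, which has dimension 2.
Choose linear coordinates $s,t,w_1,\ldots,w_{n-2}$ in which the quadratic
part of $\Phi$ is $\sum w_i^2$. By the formal implicit function theorem, the
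equations $\Phi_{w_i}=0$ cut out a nonsingular surface $w=h(s,t)$. Let
$$\Psi(s,t)=\Phi(s,t,h(s,t)).$$
By the chain rule, $\Phi_s$ and $\Phi_t$ restrict on this surface to $\Psi_s$
and $\Psi_t$. Hence $R\cong\C[\![s,t]\!]/(\Psi_s,\Psi_t)$.

Lift the images of $s,t$ in $R$ to $\C[\![x,y]\!]$. The lifts span $\m/\m^2$
because $(A,B)\subset\m^2$, so they are formal coordinates. Regarding $\Psi$
as a series in $x,y$ through these coordinates, we obtain
$$(A,B)=(\Psi_s,\Psi_t)=(\Psi_x,\Psi_y),$$
which Theorem \ref{main} forbids.
\end{proof}

By Lemma \ref{example}, the proposition applies to the polynomial almost
closed 1-form $\omega$, for which $C_{1,x}+D_{1,y}=1$. Passing to completed
local rings, we conclude that the nonreduced point $\cZ\subset\C^2$ cut out
by $\omega$ is not isomorphic to the critical locus of a holomorphic function
on any complex manifold.

\end{document}
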